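\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Embedding Median Graphs into\\ Quadratically Many Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that every median graph of dimension $d$, and every $d$-dimensional CAT(0) cube complex, embeds into a product of $(d^2+9d-8)/2$ trees with distortion depending only on~$d$.
\end{abstract}

\section{Introduction}

The lattice dimension and the tree dimension of a graph count the paths, or the trees, needed as factors of a product that contains the graph isometrically~\cite{Epp}. One would like such a representation to be small whenever the graph is itself low-dimensional. The natural test case is a {\em median graph}, the skeleton of a CAT(0) cube complex, whose {\em dimension} $d$ is that of its largest hypercube subgraph. For exact representations the hope fails: stars have unbounded lattice dimension, and two-dimensional median graphs have unbounded tree dimension.

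We ask how many trees are needed if distances have to be preserved only up to a factor depending on $d$. The grid $\Z^d$ needs $d$ of them. We show that $(d^2+9d-8)/2$ always suffice, with no assumption on the size or the vertex degrees of the graph.

The main difficulty is to keep this number polynomial. Our proof is an induction on dimension, and at each step it assembles an embedding from many overlapping local ones. Giving separate trees to overlapping pieces would multiply the number of trees at every step. We show instead how all the pieces can share the same trees, so that passing from dimension $d-1$ to dimension $d$ costs only $d+4$ more.

\section{Related Work}

Eppstein~\cite{Epp} computed the lattice dimension by a matching algorithm. Tree dimension is less well behaved. Bandelt and van de Vel~\cite{BV} showed that it can express the chromatic number of an arbitrary graph, which makes it unbounded already for $d=2$. Chepoi, Haglund, Niblo, and Sageev asked whether it is at least bounded in terms of the maximum degree. Chepoi and Hagen~\cite{CH} gave a five-dimensional counterexample, and Davies and Petyt~\cite{DP} recently gave a two-dimensional one of degree five.

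When distortion is allowed, embeddings into finite products of trees are known for hyperbolic groups, with the optimal number of factors~\cite{BDS}, for mapping class groups~\cite{Hum}, and for metric median algebras whose walls have a finite coloring with no two crossing walls alike~\cite{Bow14}. In the last result the number of trees is the number of colors, which cannot be bounded in terms of $d$. Bader, Bensaid, and Petyt~\cite{BBP} study quasi-isometric embeddings of right-angled Artin groups into products. For arbitrary $d$-dimensional cube complexes, Wright~\cite{Wri} proved that the asymptotic dimension is at most $d$. We have found no bound in the literature on the number of trees in terms of $d$ alone.

We borrow several ideas. The layers of Section~\ref{sec:layers} are a variant of Wright's $d$-rank. Describing a partial order by the Jordan form of a generic nilpotent matrix is due to Saks and Gansner~\cite{Gan}. Lang and Schlichenmaier~\cite{LS} used colored covers to embed small powers of a metric into products of trees, and Seo~\cite{Seo} glued Euclidean embeddings along a Whitney decomposition.

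\section{Down-sets and Their Shapes}

Until Section~\ref{sec:main}, all partial orders and metric spaces are finite, except that a {\em tree} has finitely many edges of positive real length and includes the interior points of its edges. All distances are written $\rho$. Products of trees and $\R^n$ have the maximum metric. A space {\em embeds into $k$ trees with distortion $C$} if it has a $1$-Lipschitz map to a product of $k$ trees that shrinks no distance by a factor greater than $C$. Constants, including those hidden by $O$ and $\Omega$, depend only on the parameters in the statement being proved.

The {\em width} of a subset of a partial order $P$ is the size of its largest antichain. Let $\D(P,w)$ be the family of down-sets of $P$ of width at most $w$, with the metric $\rho(x,y)=|x\mathbin{\triangle}y|$. We will see that every finite $d$-dimensional median graph is isometric to a subset of some $\D(P,d)$, so these are the spaces we have to embed.

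A $1$-Lipschitz map $\lambda:X\to\R^n$ is {\em $A$-light}, for $A\ge1$, if the following holds for every $\sigma>0$. Whenever $x_0,\dots,x_m$ satisfy $\rho(x_i,x_{i+1})\le\sigma$ and $\rho(\lambda(x_i),\lambda(x_0))\le\sigma$ for all $i$, we have $\rho(x_0,x_m)\le A\sigma$. The restriction of an $A$-light map to a subset is $A$-light.

\begin{lemma}\label{lem:light}
For $w\ge1$, $\D(P,w)$ has a $6w^2$-light map to $\R^w$.
\end{lemma}

\begin{proof}
Take independent indeterminates $\xi_{pq}$ for $q<p$, a vector space over $\mathbb{Q}(\xi)$ with basis $\{e_p\mid p\in P\}$, and the nilpotent operator $Ne_p=\sum_{q<p}\xi_{pq}e_q$. For $x\in\D(P,w)$, the span $V_x$ of $\{e_p\mid p\in x\}$ is invariant under $N$. By Dilworth's theorem $x$ is a disjoint union of at most $w$ chains. The consecutive pairs in these chains select at least $|x|-w$ indeterminates in distinct rows and columns of the matrix of $N|V_x$. So this matrix has rank at least $|x|-w$, and hence at most $w$ Jordan blocks. Let $\lambda_1(x)\ge\dots\ge\lambda_w(x)\ge0$ be the block sizes, viewed as the rows of a Young diagram.

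Column $\ell$ of the diagram has as its length the dimension of the quotient $(V_x\cap\ker N^\ell)/(V_x\cap\ker N^{\ell-1})$. If $x\subseteq y$, this quotient injects into the corresponding one for $y$. The diagram of $y$ is therefore that of $x$ with $|y\setminus x|$ squares added. Comparing arbitrary $x$ and $y$ with $x\cap y$ shows that $\lambda$ is $1$-Lipschitz.

Now let $x_0,\dots,x_m$ be as in the definition of lightness. Over all the sets $x_i$ and $x_i\cap x_{i+1}$, each coordinate of $\lambda$ varies by at most $3\sigma$. So their diagrams agree outside a set $J$ of at most $3w\sigma$ columns. Let $j(\ell)=|J\cap[1,\ell]|$ and
$$\Phi(x)=\sum_{\ell\ge0}N^{j(\ell)}(V_x\cap\ker N^\ell).$$
Within a Jordan block of size $b$ the summands are nested. The $\ell$th has dimension $\max\{0,\min\{\ell,b\}-j(\ell)\}$, which is largest for $\ell=b$. Thus $\dim\Phi(x)$ is the number of squares of the diagram outside the columns in $J$, and is the same for all of our sets. As $\Phi$ preserves inclusion, $\Phi(x_i)=\Phi(x_i\cap x_{i+1})=\Phi(x_{i+1})$. Hence $\Phi(x_0)\subseteq V_{x_0}\cap V_{x_m}=V_{x_0\cap x_m}$, and
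$$|x_0\setminus x_m|\le|x_0|-\dim\Phi(x_0)\le w|J|\le3w^2\sigma.$$
The same bound holds for $|x_m\setminus x_0|$.
\end{proof}

A light map lets us cut a space into cells of a prescribed, varying size, in many ways at once, so that each point is near a cell boundary in only a few of these ways.

\begin{lemma}\label{lem:cells}
Let $\lambda:X\to\R^n$ be $A$-light, let $t:X\to[0,\infty)$ be $1$-Lipschitz, let $K$ be a positive integer, and let $\gamma=1/(40K)$. For $1\le j\le K$ there are a $1$-Lipschitz function $\delta_j$ with $0\le\delta_j\le t$, and a partition of $\{x\mid\delta_j(x)>0\}$ into {\em $j$-cells}, such that:
\begin{enumerate}
\item[(a)] For each $x$, all but at most $n+1$ indices $j$ have $\delta_j(x)\ge\gamma t(x)$.
\item[(b)] If $x$ is in a $j$-cell $U$, then $\diam U\le At(x)$, we have $t(y)\le2t(x)$ for $y\in U$, and we have $\rho(x,y)\ge\delta_j(x)/4$ for $y\notin U$.
\end{enumerate}
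\end{lemma}

\begin{proof}
Let $\Lambda(x)=(\lambda(x),t(x))$ and $\beta_j=1+j/K$. Form the $j$th tiling of $\R^n\times(0,\infty)$ from the open boxes
$$\prod_{i=1}^n\Bigl(2^e\bigl(a_i+\tfrac{\beta_j}{5}\bigr),\,2^e\bigl(a_i+1+\tfrac{\beta_j}{5}\bigr)\Bigr)\times(2^e\beta_j,\,2^{e+1}\beta_j),\qquad e,a_i\in\Z.$$
Let $\delta_j(x)$ be the distance from $\Lambda(x)$ to the complement of the union of these boxes. Split the preimage of each box into $j$-cells, putting two points in the same cell when they are joined within the preimage by a sequence of steps of length at most $2^e$.

If $\Lambda(x)$ lies in the closure of a box, then $t(x)/4\le2^e<t(x)$. The first two claims of (b) follow from lightness and the shape of the box. For the third, either $\Lambda(y)$ is outside the box and $\rho(x,y)\ge\delta_j(x)$, or $\rho(x,y)>2^e\ge\delta_j(x)/4$.

For (a), assume $t(x)>0$. There are only two possible values $\sigma$ and $2\sigma$ of $2^e$ for a box whose closure contains $\Lambda(x)$, and $\sigma\ge t(x)/4$. The facets of such a box that are perpendicular to one of the first $n$ axes lie at positions congruent to $\sigma\beta_j/5$ or $2\sigma\beta_j/5$ modulo $\sigma$. Those perpendicular to the last axis lie at $\sigma\beta_j$, $2\sigma\beta_j$, or $4\sigma\beta_j$. Since $1<\beta_j\le2$, parallel facets from different tilings have different positions, and these are multiples of $\sigma/(5K)\ge2\gamma t(x)$. So each of the $n+1$ axes accounts for at most one $j$ with $\delta_j(x)<\gamma t(x)$.
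\end{proof}

\section{From Embeddings to Flexibility}

We use three elementary facts about trees.

First, let $[p,q]_a$ be the point on the path from $p$ to $q$ at distance $\min\{a,\rho(p,q)\}$ from $p$. This point is a $1$-Lipschitz function of each of $p$, $q$, and $a$.

Second, a Lipschitz map from a subset of a space into a tree extends to the whole space with the same Lipschitz constant. It can be extended one point at a time, because pairwise intersecting balls in a tree have a common point.

Third, a tree $T$ may be {\em enlarged} by attaching branches, and several enlargements may be combined by keeping their new branches disjoint. A point of one enlargement at distance $a$ from $T$ is then at distance at least $a$ from every point of the other enlargements.

The next definition describes spaces that can be embedded, below any prescribed scale, using trees that are already occupied by another map.

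\begin{definition}
Let $C\ge1$. A space $X$ is {\em $(K,C)$-flexible} if, for every $1$-Lipschitz function $t:X\to[0,\infty)$ and every $1$-Lipschitz map $G$ from $X$ to a product $T$ of $K$ trees, there is a map $F$ from $X$ to a product of enlargements of these trees such that, for all $x$ and $y$,
\begin{align*}
\rho(F(x),F(y))&\le C\rho(x,y),\tag{F1}\\
\rho(F(x),G(x))&\le Ct(x),\tag{F2}\\
\rho(F(x),T)&\ge t(x)/C,\tag{F3}\\
\rho(F(x),F(y))&\ge\min\{\rho(x,y),t(x),t(y)\}/C.\tag{F4}
\end{align*}
\end{definition}

Such a map also satisfies
\begin{equation*}
\rho(F(x),F(y))\ge\min\{\rho(x,y),t(x)\}/(2C^3).\tag{F5}
\end{equation*}
This follows from (F2) and (F3) when $t(y)\le t(x)/(2C^2)$, and from (F4) otherwise. If $G$ is only $L$-Lipschitz, with $L\ge1$, then by rescaling the trees we obtain an $F$ satisfying (F3)--(F5), and satisfying (F1) and (F2) with $LC$ in place of $C$.

Flexibility passes to subsets, by extending $G$ and $t$. It passes to larger values of $K$, by leaving the additional coordinates unchanged. Taking $t=\diam X$ shows that a $(K,C)$-flexible space embeds into $K$ trees with distortion $C^2$. The converse holds at an additive cost.

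\begin{lemma}\label{lem:graft}
Suppose $X$ has an $A$-light map to $\R^n$ and embeds into $k\ge1$ trees with distortion $C_0$. Then $X$ is $(k+n+1,C)$-flexible, where $C$ depends only on $A$, $n$, $k$, and $C_0$.
\end{lemma}

\begin{proof}
Let $K=k+n+1$, and let $g_i:X\to R_i$, $1\le i\le k$, be the coordinates of the embedding. Root each tree $R_i$. Given $G$ and $t$, apply Lemma~\ref{lem:cells} and set $\tau=\gamma t$.

We first decide, at each point $x$, which coordinate of $F$ will record which $g_i$. Lay intervals $J_1(x),\dots,J_K(x)$ end to end, starting at $0$, where $J_j(x)$ has length $\min\{\delta_j(x),\tau(x)\}$. At least $k$ of them have length $\tau(x)$, so they cover $[0,k\tau(x)]$. Starting again at $0$, lay down intervals $I_1(x),\dots,I_k(x)$ of length $\tau(x)/k$, separated by gaps of length $\tau(x)$. The last of them ends at $k\tau(x)$. Let $b_{ij}(x)$ be the length of $I_i(x)\cap J_j(x)$. Then:
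\begin{itemize}
\item $b_{ij}$ is $O(1)$-Lipschitz, and $b_{ij}\le\delta_j$;
\item for each $x$ and $j$, at most one $i$ has $b_{ij}(x)>0$;
\item for each $x$ and $i$, some $j$ has $b_{ij}(x)\ge\tau(x)/(kK)$.
\end{itemize}

Next we enlarge the $j$th factor $T_j$ of $T$. For each $j$-cell $U$ choose a point $x_U\in U$ minimizing $t$. For each $i$, take a new copy of $R_i$, and join the lowest common ancestor of $g_i(U)$ in this copy to $G_j(x_U)$ by an edge of length $t(x_U)$. Call the result the $(U,i)$-branch. For $x\in U$ let $\hat g_{U,i}(x)$ be the copy of $g_i(x)$ in this branch. By Lemma~\ref{lem:cells}(b), it is within distance $(2A+1)t(x)$ of $G_j(x)$, and at distance at least $t(x)/2$ from $T_j$. With $M=(2A+1)kK/\gamma$, define
$$F_j(x)=[G_j(x),\hat g_{U,i}(x)]_{Mb_{ij}(x)}\qquad\text{if $x\in U$ and $b_{ij}(x)>0$.}$$
If $b_{ij}(x)=0$ for all $i$, let $F_j(x)=G_j(x)$. Property (F2) is immediate.

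For (F1), fix $j$. If the same $U$ and $i$ are used for $x$ and $y$, the claim follows from the Lipschitz property of $[\cdot,\cdot]_a$. Suppose instead that $U$ and $i$ are used for $x$ but not for $y$. Either $y\notin U$, and $b_{ij}(x)\le\delta_j(x)\le4\rho(x,y)$, or $b_{ij}(y)=0$. In both cases $\rho(F_j(x),G_j(x))\le Mb_{ij}(x)=O(\rho(x,y))$. So, whenever $x$ and $y$ do not use the same $U$ and $i$, each is displaced from its image under $G_j$ by $O(\rho(x,y))$. This proves (F1).

If $t(x)>0$, then for each $i$ our choice of $M$ gives a $j$ and a $j$-cell $U$ with $F_j(x)=\hat g_{U,i}(x)$. This proves (F3).

For (F4), we may assume $t(x),t(y)>0$. Choose $i$ with $\rho(g_i(x),g_i(y))\ge\rho(x,y)/C_0$, and name the points so that $g_i(x)$ is at least as far from the root as $g_i(y)$. Choose $j$ and $U$ with $F_j(x)=\hat g_{U,i}(x)$. If $F_j(y)$ is outside the $(U,i)$-branch, its distance from $F_j(x)$ is at least $t(x)/2$. Otherwise it lies on the path from $T_j$ to $\hat g_{U,i}(y)$. Every point of that path is at distance at least $\rho(g_i(x),g_i(y))/2$ from $\hat g_{U,i}(x)$.
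\end{proof}

\section{From Pieces to Unions}

Flexible spaces can be glued together without using any more trees.

\begin{lemma}\label{lem:glue}
Let $X$ be the disjoint union of $(K,C)$-flexible subsets $Z\ne\emptyset$ and $U_1,\dots,U_m$, and let $s(x)=\rho(x,Z)$. Suppose that $0<\varepsilon\le1$, and that $\rho(x,y)\ge\varepsilon s(x)$ whenever $x$ and $y$ lie in different sets $U_\alpha$. Then $X$ is $(K,C')$-flexible, where $C'$ depends only on $C$ and $\varepsilon$.
\end{lemma}

\begin{proof}
Given $G$ and $t$, apply the flexibility of $Z$, and extend the resulting map to a $C$-Lipschitz map $H$ on $X$. Define $G'_j(x)=[G_j(x),H_j(x)]_{Ct(x)}$. The map $G'$ is $3C$-Lipschitz, agrees with $H$ on $Z$, and is within $Ct$ of $G$.

Let $t'=\min\{s,t\}$. Apply the flexibility of each $U_\alpha$ to $G'$ and $t'$, keeping the branches added for different $\alpha$ disjoint. Let $F$ be the resulting map on each $U_\alpha$, and let $F=G'$ on $Z$. Then $\rho(F(x),G'(x))\le3C^2t'(x)$ for every $x$, which gives (F2). It also gives (F1), because $t'(x),t'(y)\le\rho(x,y)/\varepsilon$ unless $x$ and $y$ lie in a common $U_\alpha$.

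Let $\bar x$ denote a point of $Z$ nearest to $x$, so that $\rho(F(x),F(\bar x))\le6C^2s(x)$. Set $\eta=1/(48C^3)$.

For (F3), assume $t(x)>0$. If $s(x)\ge\eta t(x)$, then $x$ lies in some $U_\alpha$ and $\rho(F(x),T)\ge t'(x)/C\ge\eta t(x)/C$. Otherwise $t(\bar x)\ge t(x)/2$, and
$$\rho(F(x),T)\ge t(x)/(2C)-6C^2\eta t(x)\ge t(x)/(4C).$$

For (F4), let $r=\min\{\rho(x,y),t(x),t(y)\}>0$ and assume $s(x)\ge s(y)$. If $s(x)\le\eta r$, then $\rho(\bar x,\bar y)$, $t(\bar x)$, and $t(\bar y)$ are all at least $r/2$, so
$$\rho(F(x),F(y))\ge r/(2C)-12C^2\eta r=r/(4C).$$
Otherwise $x$ lies in some $U_\alpha$ and $t'(x)\ge\eta r$. If $y\in U_\alpha$, (F5) for $U_\alpha$ gives the lower bound $\eta r/(2C^3)$. If $y\notin U_\alpha$, (F3) for $U_\alpha$ places some coordinate of $F(x)$ at depth at least $\eta r/C$ in a branch added for $U_\alpha$. The same coordinate of $F(y)$ is outside that branch.
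\end{proof}

The case $m=1$ shows that a union of two flexible subsets is flexible with the same $K$. Iterating, the same is true of any bounded number of subsets; only the constant $C$ is affected by their number.

\begin{lemma}\label{lem:whitney}
Let $X$ have an $A$-light map to $\R^n$, let $\emptyset\ne Z\subseteq X$, and let $0<\eta<1$. Suppose that $Z$ is $(K,C)$-flexible, and that so is the closed ball of radius $\eta\rho(x,Z)$ around each $x\notin Z$. Then $X$ is $(K,C')$-flexible, where $C'$ depends only on $A$, $n$, $\eta$, and $C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cells} with $n+2$ tilings and $t(x)=\eta\rho(x,Z)/A$. For fixed $j$, consider the sets $\{x\in U\mid\delta_j(x)\ge\gamma t(x)\}$ as $U$ ranges over the $j$-cells. By Lemma~\ref{lem:cells}(b), each lies in one of the given balls, and they satisfy the hypothesis of Lemma~\ref{lem:glue} with $\varepsilon=\gamma\eta/(4A)$. So their union with $Z$ is flexible. By Lemma~\ref{lem:cells}(a), these $n+2$ unions cover $X$.
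\end{proof}

\section{From Products to Short Stacks}

Let $k_w=(w^2+9w-8)/2$. Our goal is to embed $\D(P,w)$ into $k_w$ trees with distortion depending only on $w$. The space $\D(P,1)$ is the vertex set of a tree, in which the parent of a chain is obtained by removing its top element, and $k_1=1$.

In this section and the next, we fix $w\ge2$, assume that the goal has been reached for all smaller widths, and set $K=k_w-2$. As $k_u$ is a convex function of $u$,
$$k_u+k_{w-u}+w+1\le k_1+k_{w-1}+w+1=K\qquad(1\le u<w).$$
By Lemmas~\ref{lem:light} and~\ref{lem:graft}, a subset of $\D(P,w)$ is therefore $(K,O(1))$-flexible whenever it embeds into $k_u+k_{w-u}$ trees with distortion $O(1)$, for some $1\le u<w$. This applies in particular to $\D(P,w-1)$.

Call a nonempty family $\cS\subseteq\D(P,w)$ {\em closed} if it contains every down-set contained in one of its members. For $Q\subseteq P$, the {\em trace} $\cS|Q=\{x\cap Q\mid x\in\cS\}$ of a closed family is a closed family in $\D(Q,w)$.

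\begin{lemma}\label{lem:ball}
Let $\cS$ be closed, $\emptyset\ne Z\subseteq\cS$, and $x\in\cS\setminus Z$. Some $z\in\cS\setminus Z$ is contained in every $y\in\cS$ with $\rho(x,y)\le\rho(x,Z)/(2w)$.
\end{lemma}

\begin{proof}
Let $r=\lfloor\rho(x,Z)/(2w)\rfloor$, and let $z$ consist of the elements of $x$ that have at least $r$ elements of $x$ strictly above them. This is a down-set. By Dilworth's theorem $|x\setminus z|\le wr<\rho(x,Z)$, so $z\notin Z$. A down-set that omits an element of $z$ omits at least $r+1$ elements of $x$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\cS\subseteq\D(P,w)$ be closed, and let $Q$ be an up-set of $P$. If $\cS|Q$ and $\cS|(P\setminus Q)$ are $(K,C)$-flexible, then $\cS$ is $(K,C')$-flexible, where $C'$ depends only on $C$ and $w$.
\end{lemma}

\begin{proof}
Let $\cS_u$ be the closed family of those $x\in\cS$ for which $x\cap Q$ has width at most $u$. Then $\cS_0=\cS|(P\setminus Q)$ and $\cS_w=\cS$. For $u=1,\dots,w$ in turn, we apply Lemma~\ref{lem:whitney} with $X=\cS_u$, $Z=\cS_{u-1}$, and $\eta=1/(2w)$. We need only show that the balls $B$ in that lemma are flexible.

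By Lemma~\ref{lem:ball}, the members of $B$ all contain a down-set $z$ that includes a $u$-element antichain of $Q$. Let $R=P\setminus(Q\cup z)$. An element of $R$ is not below any element of this antichain, as $z$ is a down-set. It is not above any, as $Q$ is an up-set. So $y\cap R$ has width at most $w-u$ for each $y\in B$. Moreover, for $y,y'\in B$,
$$\rho(y,y')=\rho(y\cap Q,y'\cap Q)+\rho(y\cap R,y'\cap R).$$
If $u<w$, it follows that $B$ embeds into $k_u+k_{w-u}$ trees with distortion $O(1)$. If $u=w$, the second term vanishes, and $B$ is isometric to a subset of $\cS|Q$. In both cases $B$ is flexible.
\end{proof}

A {\em stack} of height $m$ is a sequence $A_1,\dots,A_m$ of $w$-element antichains in which every element of $A_i$ is strictly below every element of $A_{i+1}$. Let $\D(P,w,m)$ be the closed family of those members of $\D(P,w)$ that contain no stack of height greater than $m$.

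\begin{lemma}\label{lem:stack}
$\D(P,w,m)$ is $(K,C)$-flexible, where $C$ depends only on $w$ and $m$.
\end{lemma}

\begin{proof}
We use induction on $m$, starting from $\D(P,w,0)=\D(P,w-1)$. For $m>0$, apply Lemma~\ref{lem:whitney} with $X=\D(P,w,m)$, $Z=\D(P,w,0)$, and $\eta=1/(2w)$. By Lemma~\ref{lem:ball}, the members of any one of the balls all contain a down-set $z$ that includes an antichain $\{a_1,\dots,a_w\}$. The ball is then isometric to a subset of the closed family $\cS=\{y\setminus z\mid z\subseteq y\in X\}$ on $P\setminus z$.

For $0\le i\le w$, let $Q_i$ be the up-set of elements of $P\setminus z$ that lie above all of $a_1,\dots,a_i$. Any stack in $Q_w$ can be extended downward by $\{a_1,\dots,a_w\}$. Hence $\cS|Q_w\subseteq\D(Q_w,w,m-1)$ is flexible. The elements of $Q_{i-1}\setminus Q_i$ are incomparable with $a_i$, so the trace of $\cS$ on them has width at most $w-1$ and is also flexible. Applying Lemma~\ref{lem:split} for $i=w,\dots,1$ shows that $\cS|Q_0=\cS$ is flexible.
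\end{proof}

\section{From Short Stacks to Tree Embeddings}\label{sec:layers}

For $p\in P$, let $\nu(p)$ be the greatest height of a stack of elements strictly below $p$. This is a monotone function of $p$, and we call $P_n=\nu^{-1}(n)$ the $n$th {\em layer}. For a down-set $x$, write $x_n=x\cap P_n$, and write $x_{\le n}$ for the down-set $\bigcup_{i\le n}x_i$. Layers with negative indices are empty.

\begin{lemma}\label{lem:layers}
Let $x,y\in\D(P,w)$.
\begin{enumerate}
\item[(a)] If $x_n\cap y_n\ne\emptyset$, then $x_{\le n-2}=y_{\le n-2}$.
\item[(b)] The set $x_{n-1}\cup x_n$ contains no stack of height four.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume $n\ge2$. Take $q\in x_n\cap y_n$ and a stack $A_1,\dots,A_n$ below $q$. Because $x$ has width at most $w$, each $p\in x_{\le n-2}$ is equal or comparable to some $a\in A_n$. If $p>a$ then $\nu(p)\ge n-1$, which is false. So $p\le a<q$, and $p\in y$. The reverse inclusion is symmetric.

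For (b), let $B_1,\dots,B_4$ be a stack and $b\in B_1$. A stack below $b$, followed by $B_2$ and $B_3$, lies below every element of $B_4$. These elements are therefore at least two layers above $b$.
\end{proof}

We will add the layers to the embedding one at a time. There may be arbitrarily many of them, so we cannot let each one multiply the Lipschitz constant. We prevent this by giving the previous layer a larger weight than the current one.

\begin{lemma}\label{lem:step}
$\D(P,w)$ embeds into $K+2=k_w$ trees with distortion depending only on $w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stack}, there is an integer $C$ such that $\D(Q,w,3)$ is $(K,C)$-flexible for every partial order $Q$. Let $c=1/(2C^3)$, and let $\D_n=\{x_{\le n}\mid x\in\D(P,w)\}$. We construct maps $F^n$ from $\D_n$ to products of $K$ trees, each tree enlarging the corresponding one from the previous step, such that
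\begin{equation}
\rho(F^n(x),F^{n-1}(x_{\le n-1}))\le C|x_n|,\label{eq:move}
\end{equation}
and such that, whenever $x_{\le n-2}=y_{\le n-2}$,
\begin{align}
\rho(F^n(x),F^n(y))&\le C^2\rho(x_{n-1},y_{n-1})+C\rho(x_n,y_n),\label{eq:up}\\
\rho(F^n(x),F^n(y))&\ge c\min\bigl\{\rho(x,y),\max\{|x_n|,|y_n|\}\bigr\}.\label{eq:down}
\end{align}

To start, $F^{-1}$ maps $\emptyset$ to a product of one-point trees. For $n\ge0$, divide $\D_n$ into classes according to the value of $x_{\le n-2}$. Give each class the metric
$$\rho'(x,y)=C\rho(x_{n-1},y_{n-1})+\rho(x_n,y_n).$$
This is the ordinary metric on down-sets of the order $Q$ obtained from $P_{n-1}\cup P_n$ by replacing each element of $P_{n-1}$ with a chain of $C$ copies. The replacement does not change widths. Nor does it change the heights of stacks. Indeed, since $w\ge2$, an antichain of a stack that contains a copy of $p$ also contains an element incomparable with every copy of $p$, so no other antichain of the stack contains a copy of $p$. By Lemma~\ref{lem:layers}(b), each class is thus isometric to a subset of $\D(Q,w,3)$, and is $(K,C)$-flexible.

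On each class, $G(x)=F^{n-1}(x_{\le n-1})$ is $1$-Lipschitz for $\rho'$. This is (\ref{eq:up}) for $n-1$, whose first term vanishes because the members of a class agree in layer $n-2$. The function $t(x)=|x_n|$ is also $1$-Lipschitz. Apply flexibility to each class, and combine the enlargements to define $F^n$. Then (\ref{eq:move}), (\ref{eq:up}), and (\ref{eq:down}) follow from (F2), (F1), and (F5).

Let $F=F^N$, where $N$ exceeds every value of $\nu$. Given distinct $x,y\in\D(P,w)$, let $n$ be the first layer in which they differ, and put
$$x'=x_{\le n+1},\qquad y'=y_{\le n+1},\qquad r=\sum_{m\ge n+2}(|x_m|+|y_m|).$$
By Lemma~\ref{lem:layers}(a), $x$ and $y$ are disjoint in layers $n+2$ and above. Hence $\rho(x,y)=\rho(x',y')+r$.

Let $E=\rho(F^{n+1}(x'),F^{n+1}(y'))$. By (\ref{eq:up}), $E\le C^2\rho(x',y')$. For a lower bound, let $\alpha=\rho(x_n,y_n)$ and $\beta=\max\{|x_{n+1}|,|y_{n+1}|\}$, so that $\rho(x',y')\le\alpha+2\beta$. Applying (\ref{eq:down}) at step $n$ and then (\ref{eq:move}), or applying (\ref{eq:down}) directly at step $n+1$, gives
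$$E\ge c\alpha/2-2C\beta\qquad\text{and}\qquad E\ge c\min\{\rho(x',y'),\beta\}.$$
Use the first inequality if $\beta\le c\alpha/(8C)$ and the second otherwise. In both cases $E\ge c'\rho(x',y')$, where $c'>0$ depends only on $C$. Summing (\ref{eq:move}) over the remaining layers now yields
\begin{equation}
c'\rho(x',y')-Cr\le\rho(F(x),F(y))\le C^2\rho(x',y')+Cr.\label{eq:final}
\end{equation}

The last two trees measure $r$, one for each parity of layer. Fix a parity. For each $m$ of that parity with $0\le m\le N$, and each $z\in\D_{m-2}$, take a path $\Pi(m,z)$ of length $|P|+1$. If $m\ge2$, attach its start to the point at distance $|z_{m-2}|$ along $\Pi(m-2,z_{\le m-4})$. This forms a tree. Map $x$ to the point reached from the root by traveling distance $|x_m|$ along $\Pi(m,x_{\le m-2})$, for each such $m$ in increasing order.

The routes for $x$ and $y$ use the same paths for $m\le n+1$, for the same distances when $m<n$. They use different paths for $m\ge n+2$. So the distance between their images is
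$$\bigl||x_\ell|-|y_\ell|\bigr|+\sum_{m\ge n+2}(|x_m|+|y_m|),$$
where $\ell\in\{n,n+1\}$ and the indices $m$ all have the chosen parity. This is at most $\rho(x,y)$, and for one of the two parities it is at least $r/2$.

Together with $F$, these two maps form a $C^2$-Lipschitz map to $K+2$ trees. If $Cr\le c'\rho(x',y')/2$, then (\ref{eq:final}) separates $x$ and $y$ by $\Omega(\rho(x,y))$. Otherwise one of the last two trees does. Rescaling the trees completes the proof.
\end{proof}

\section{The Main Result}\label{sec:main}

Recall that a partial cube is an isometric subgraph of a hypercube, and that each coordinate divides its vertices into two {\em semicubes}~\cite{Epp}. Two coordinates {\em cross} if all four intersections of their semicubes are nonempty. A median graph is a partial cube, and its dimension is the largest number of pairwise crossing coordinates~\cite{BC,Wri}.

\begin{theorem}\label{thm:main}
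For each $d\ge1$ there is a constant $C(d)$ such that every finite median graph of dimension at most $d$ embeds into $(d^2+9d-8)/2$ trees with distortion $C(d)$. The same holds for every finite partial cube with no $d+1$ pairwise crossing coordinates.
\end{theorem}

\begin{proof}
Fix a vertex $o$, and let $P$ be the set of semicubes that do not contain $o$, ordered by reverse inclusion. Map each vertex $v$ to the set of members of $P$ that contain it. This set is a down-set, and the map is an isometry. Two incomparable semicubes that contain $v$ but not $o$ belong to crossing coordinates, so the image lies in $\D(P,d)$. By Lemma~\ref{lem:step} and induction on the width, $\D(P,d)$ embeds into $k_d$ trees.
\end{proof}

Since the distortion does not depend on the size of the graph, the theorem extends to infinite and continuous spaces. We use the standard fact that each finite subset of a median metric space of rank at most $d$ lies isometrically in a finite median graph of dimension at most $d$ whose coordinates have positive real weights (see~\cite{Bow16}).

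\begin{theorem}\label{thm:infinite}
Every median metric space of rank at most $d$ embeds into a product of $(d^2+9d-8)/2$ real trees with distortion depending only on $d$. This includes every median graph of dimension at most $d$, and every $d$-dimensional CAT(0) cube complex with its $L_1$ metric. The conclusion also holds for the CAT(0) metric.
\end{theorem}

\begin{proof}
Consider a finite subset, and a weighted median graph containing it. Scale the weights and approximate them by integers. Replacing each element of $P$ in the preceding proof by a chain of the corresponding length preserves widths. So the subset embeds into $k_d$ trees with distortion $2C(d)$.

Each such embedding defines $k_d$ pseudometrics on the subset. They satisfy the four-point condition, and their maximum lies between $\rho/(2C(d))$ and $\rho$. Each of these closed conditions involves at most four points, so by Tychonoff's theorem there are $k_d$ pseudometrics on the whole space satisfying all of them. A pseudometric satisfying the four-point condition is induced by a map to a real tree. Finally, the CAT(0) and $L_1$ metrics differ by a factor of at most $\sqrt d$.
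\end{proof}

In particular, a group acting properly and cocompactly on a $d$-dimensional CAT(0) cube complex embeds quasi-isometrically into a product of $O(d^2)$ trees.

The number of trees cannot be less than $d$, since $\Z^d$ has asymptotic dimension $d$ and a product of $k$ trees has asymptotic dimension at most $k$. The hypothesis of bounded dimension cannot be removed either.

\begin{corollary}
A class of finite median graphs embeds into a bounded number of trees with bounded distortion if and only if some hypercube is a subgraph of none of its members.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. Conversely, hypercube subgraphs of a median graph are isometric. Suppose a $d$-cube embeds into $k$ trees with distortion $C$. Trees satisfy Enflo's inequality~\cite{Enf}: for any map from a hypercube, the sum of the squared lengths of the main diagonals is at most that of the edges. Summing over the $k$ trees gives $2^{d-1}(d/C)^2\le kd2^{d-1}$, so $d\le kC^2$.
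\end{proof}

We also obtain an approximate form of low lattice dimension. The logarithm below is necessary even for stars, by a volume argument.

\begin{corollary}
Every $n$-vertex median graph of dimension $d$ has a map to a lattice $\Z^{O(d^2\log n)}$ that preserves distances, after scaling, up to a factor depending only on $d$. Here the lattice has the $L_1$ metric, and the constant in the exponent is absolute.
\end{corollary}

\begin{proof}
Lee, de Mesmay, and Moharrami~\cite{LMM} showed that every $n$-point tree metric embeds into $O(\log n)$-dimensional $L_1$ space with distortion at most $2$. Apply this to each coordinate of the embedding in Theorem~\ref{thm:main}, concatenate the results, multiply by a large number, and round.
\end{proof}

\section{Conclusions}

We have shown that, up to bounded distortion, the tree dimension of the class of $d$-dimensional median graphs lies between $d$ and $(d^2+9d-8)/2$. We have not determined its exact order of growth. The quadratic term arises only from Lemma~\ref{lem:graft}, which sets aside $w+1$ trees at width $w$. A linear bound might follow if these could be shared among different widths. On the other hand, Felsner~\cite{Fel} showed that partitioning an up-growing order of width $d$ into chains online requires $\binom{d+1}{2}$ chains, and some similar obstruction could apply here.

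Our distortion grows rapidly with $d$, and we have made no attempt to optimize it. It would be useful to know whether the distortion and the number of trees can be polynomial simultaneously. Our trees may also have unbounded degree even when the graph does not, and we do not know whether this can be avoided.

Finally, Lemmas~\ref{lem:graft} and~\ref{lem:glue} do not depend on median structure. They show that a space with a light map to $\R^n$, if it is covered by boundedly many sets that each embed into $k$ trees, itself embeds into $k+n+1$ trees. This may help to reduce the number of trees in other constructions, such as the one for mapping class groups.

\raggedright
\begin{thebibliography}{99}

\bibitem{BBP} S.~Bader, O.~Bensaid, and H.~Petyt. Quasiisometric embeddings of right-angled Artin groups into products. arXiv:2610.37824, 2026.

\bibitem{BC} H.-J.~Bandelt and V.~Chepoi. Metric graph theory and geometry: a survey. {\em Contemp. Math.} 453:49--86, 2008.

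\bibitem{BV} H.-J.~Bandelt and M.~van de Vel. Embedding topological median algebras in products of dendrons. {\em Proc. London Math. Soc.} 58:439--453, 1989.

\bibitem{Bow14} B.~H.~Bowditch. Embedding median algebras in products of trees. {\em Geom. Dedicata} 170:157--176, 2014.

\bibitem{Bow16} B.~H.~Bowditch. Some properties of median metric spaces. {\em Groups Geom. Dyn.} 10:279--317, 2016.

\bibitem{BDS} S.~Buyalo, A.~Dranishnikov, and V.~Schroeder. Embedding of hyperbolic groups into products of binary trees. {\em Invent. Math.} 169:153--192, 2007.

\bibitem{CH} V.~Chepoi and M.~F.~Hagen. On embeddings of CAT(0) cube complexes into products of trees via colouring hyperplanes. {\em J. Combin. Theory Ser. B} 103:428--467, 2013.

\bibitem{DP} J.~Davies and H.~Petyt. CAT(0) square complexes that do not embed into finite products of trees. arXiv:2609.17285, 2026.

\bibitem{Enf} P.~Enflo. On the nonexistence of uniform homeomorphisms between $L_p$-spaces. {\em Ark. Mat.} 8:103--105, 1969.

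\bibitem{Epp} D.~Eppstein. The lattice dimension of a graph. {\em European J. Combin.} 26:585--592, 2005.

\bibitem{Fel} S.~Felsner. On-line chain partitions of orders. {\em Theoret. Comput. Sci.} 175:283--292, 1997.

\bibitem{Gan} E.~R.~Gansner. Acyclic digraphs, Young tableaux and nilpotent matrices. {\em SIAM J. Algebraic Discrete Methods} 2:429--440, 1981.

\bibitem{Hum} D.~Hume. Embedding mapping class groups into a finite product of trees. {\em Groups Geom. Dyn.} 11:613--647, 2017.

\bibitem{LS} U.~Lang and T.~Schlichenmaier. Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions. {\em Int. Math. Res. Not.} 2005(58):3625--3655.

\bibitem{LMM} J.~R.~Lee, A.~de Mesmay, and M.~Moharrami. Dimension reduction for finite trees in $\ell_1$. {\em Discrete Comput. Geom.} 50:977--1032, 2013.

\bibitem{Seo} J.~Seo. A characterization of bi-Lipschitz embeddable metric spaces in terms of local bi-Lipschitz embeddability. {\em Math. Res. Lett.} 18:1179--1202, 2011.

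\bibitem{Wri} N.~Wright. Finite asymptotic dimension for CAT(0) cube complexes. {\em Geom. Topol.} 16:527--554, 2012.

\end{thebibliography}

\end{document}
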